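# Hashing Block Sources by Rescaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Chung and Vadhan determined how much entropy per item is needed when one 2-universal hash function is applied to all $T$ items of a block source. The dependence on $T$ is $\log T$, whether the output must be close to uniform or only close to having small collision probability. We derive both upper bounds from one identity: dividing each conditional density of the output by its $L_2$ norm leaves a function whose $L_2$ norm is exactly 1. The proof needs no Hellinger distance, relative entropy, Pinsker inequality or stopping time. We also give short proofs of the two matching lower bounds. All four theorems are obtained at full strength, and the two about collision probability come with better parameters.

## 1 Introduction

In a *block source* $(X_1,\dots,X_T)$, every item retains $k$ bits of entropy whatever values the earlier items take [CG88]. We draw a single 2-universal function $H$ with $m$-bit outputs and apply it to each item. The subject of this paper is the following result of Chung and Vadhan [CV08].

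> **Tight Block-Source Hashing Theorem (informal).** *Entropy $k=m+\log T+2\log(1/\varepsilon)$ per item makes $(H,H(X_1),\dots,H(X_T))$ $\varepsilon$-close to uniform. Entropy $k=m+\log T+\log(1/\varepsilon)$ makes it $\varepsilon$-close to a distribution whose collision probability is $O(1)$ times the minimum. Up to additive constants, the first bound is optimal, and so is the second for constant $\varepsilon$.*

### 1.1 Where the Theorem Is Used

The first guarantee lets a randomness extractor reuse one short seed on many blocks. The second lets a 2-universal function replace a truly random one in the analysis of hash tables and related data structures [MV08, CMV13]. The earlier analyses [CG88, ILL89, Zuc96, MV08] paid $2\log T$ in both settings.

### 1.2 How Much Machinery Is Required?

The leftover hash lemma bounds the *expected* conditional collision probability of each hashed item. The difficulty is that these $T$ expectations cannot simply be multiplied. Chung and Vadhan overcome it twice, by different methods. For statistical distance they control Hellinger distance through an induction with three applications of Hölder's inequality. For collision probability they apply Markov's inequality and alter the process after a stopping time.

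The shortest alternative we know for statistical distance goes through relative entropy. One applies the chain rule, bounds each term by a $\chi^2$-divergence, and finishes with Pinsker's inequality. This is the chi-squared method of Dai, Hoang and Tessaro [DHT17]; see [BBCM95, Agr19] for hashing in relative entropy. That argument is very short once Pinsker's inequality is granted. It does not, however, construct a nearby distribution of small collision probability, so the second guarantee needs a further argument.

**Results.** We prove Theorems 3.1, 3.8, 4.1 and 4.5 of [CV08] (arXiv numbering), which together make up the statement above. A single calculation serves both upper bounds, and it uses no auxiliary divergence. Table 1 compares the ingredients. We do not revisit the supplementary results of [CV08] on 4-wise independence, on outputs that omit $H$, or on a particular 2-universal family.

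| Statement | Earlier proofs | This paper |
|---|---|---|
| Close to small collision probability | Markov's inequality, a stopped process, an inductive product bound | Rescale, then add a constant |
| Close to uniform | Hellinger distance and a Hölder induction, or relative entropy and Pinsker | The same rescaling, then Cauchy–Schwarz |
| Lower bound, one item | Hypergeometric anticoncentration by Stirling's formula | Two moments of a sum of random signs |
| Lower bound, $T$ items | Reduction to coins, binomial tails, counting bad hash functions | One explicit test function, Cauchy–Schwarz, averaging |

*Table 1: What the proofs use, apart from the leftover hash lemma.*

**Techniques.** Write the density of the output, relative to uniform, as a product $p=p_1\cdots p_T$ of conditional densities. Consider

$$r=\frac{p_1}{\|p_1\|_2}\cdots\frac{p_T}{\|p_T\|_2},$$

where the $i$-th norm is taken over the $i$-th output with the past held fixed. Then $r\le p$ and $\|r\|_2=1$. Each division discards at most $2^{m-k}/2$ of the probability mass, and these losses just add. Thus $r$ has small collision probability and contains nearly all of $p$. Being a unit vector with mean nearly 1, it is also close to the constant function 1, which is the uniform density.

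The identity $\|r\|_2=1$ is an exact form of the product inequality in [CV08, Lemma 2.2]. Discarding mass before taking a second moment is the familiar idea of smoothing [RW04], and renormalized powers of distributions are standard in chain rules for Rényi entropy (see, e.g., [DFR20]). The contribution here is the choice of $r$ as a smoothing that proves both upper bounds.

For the lower bounds we follow [RT00, CV08] in choosing the source at random. We make two changes. Points receive independent weights, and every item receives fresh weights. A bound on the *expected* distance for one item is then enough.

## 2 Preliminaries

**Notation.** Let $M=2^m$ and $K=2^k$, with $\log$ in base 2. Items lie in $[N]$ and hash values in $[M]$. We write $X_{<i}=(X_1,\dots,X_{i-1})$, $Y_i=H(X_i)$ and $\mathbf Y=(Y_1,\dots,Y_T)$. Throughout,

$$\eta=MT/K.$$

**Hash Families.** The function $H$ is uniform in a finite family $\mathcal H$ of maps $[N]\to[M]$, counted with multiplicity, and is independent of the source. The family is *2-universal* if $\Pr[H(x)=H(x')]\le 1/M$ whenever $x\ne x'$.

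**Block Sources.** The *collision probability* of $X$ is $\mathrm{cp}(X)=\sum_x\Pr[X=x]^2$.

**Definition 2.1.** A sequence $\mathbf X=(X_1,\dots,X_T)$ is a *block $K$-source* if $\mathrm{cp}(X_i\mid X_{<i}=x_{<i})\le 1/K$ for all $i$ and all $x_{<i}$ of positive probability.

**Densities and Statistical Distance.** Let $D=\mathcal H\times[M]^T$, and let $\langle f\rangle$ be the uniform average of $f$ over $D$. The *density* of a distribution on $D$ is its mass function multiplied by $|D|$. A density $p$ has collision probability $\langle p^2\rangle/|D|$. The statistical distance between two densities is

$$\Delta(p,z)=\tfrac12\langle|p-z|\rangle=\langle(z-p)_+\rangle=1-\langle\min(p,z)\rangle .$$

They are *$\varepsilon$-close* if $\Delta\le\varepsilon$ and *$\varepsilon$-far* if $\Delta\ge\varepsilon$.

Mass removed from a density can be put back uniformly at little cost.

**Lemma 2.2.** *Let $p$ be a density with uniform marginal on $\mathcal H$. Let $0\le r\le p$ and $\delta=1-\langle r\rangle$. Then some density $z$ with the same marginal satisfies $\Delta(p,z)\le\delta$ and $\langle z^2\rangle\le\langle r^2\rangle+\min(2\delta,1)$.*

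*Proof.* Let $1-\delta_h$ be the average of $r(h,\cdot)$, and put $z=r+\delta_h$. Then $\min(p,z)\ge r$, and $\langle z^2\rangle=\langle r^2\rangle+\langle 2\delta_h-\delta_h^2\rangle$. ∎

## 3 Positive Results: Why Does $\log T$ Suffice?

In this section $\mathcal H$ is 2-universal and $\mathbf X$ is a block $K$-source.

### 3.1 Closeness to Small Collision Probability

**Theorem 3.1.**

*(a) $(H,\mathbf Y)$ is $(\eta/2)$-close to some $(H,\mathbf Z)$ with $\mathrm{cp}(H,\mathbf Z)\le(1+\eta)/(|\mathcal H|M^T)$.*

*(b) For every $\varepsilon>0$, $(H,\mathbf Y)$ is $\varepsilon$-close to some $(H,\mathbf Z)$ with*

$$\mathrm{cp}(H,\mathbf Z)\le\frac1{|\mathcal H|M^T}\Big(1+\frac{M}{K\varepsilon}\Big)^T.$$

Part (b) is Theorem 3.1 of [CV08]. In the main range $K\ge MT/\varepsilon$, it exceeds the uniform collision probability by a factor of at most $1+2\eta/\varepsilon$. Part (a) improves this factor to $1+\eta$.

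Let $p$ be the density of $(H,\mathbf Y)$. We write $\mathbb E$ for expectation under the actual distribution, so that $\mathbb E f=\langle pf\rangle$. Define

$$p_i=M\Pr[Y_i=y_i\mid H=h,\ Y_{<i}=y_{<i}],\qquad c_i=\frac1M\sum_{y_i\in[M]}p_i^2,$$

with $p_i=1$ if the conditioning event has probability zero. Then $p=p_1\cdots p_T$. The function $c_i$ depends only on $(h,y_{<i})$, and $c_i\ge1$ because $p_i$ has average 1 over $y_i$.

The hypotheses on $\mathcal H$ and $\mathbf X$ enter only through the leftover hash lemma [ILL89], in the conditional form of [CV08, Lemma 3.3]. We include its proof.

**Lemma 3.2.** $\mathbb E\,c_i\le 1+M/K$.

*Proof.* Given $X_{<i}$, draw a second copy $X_i'$ of $X_i$, independently of $X_i$ and $H$. Since $(H,X_{<i})$ determines $(H,Y_{<i})$, convexity of the square gives

$$\frac{\mathbb E\,c_i}{M}=\mathbb E\sum_y\Pr[Y_i=y\mid H,Y_{<i}]^2\le\mathbb E\sum_y\Pr[Y_i=y\mid H,X_{<i}]^2=\Pr[H(X_i)=H(X_i')].$$

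By universality, the right side is at most $1/M+\Pr[X_i=X_i']\le 1/M+1/K$. ∎

Put $S=\sum_i(c_i-1)\ge0$, so that $\mathbb E S\le\eta$. The next lemma combines the items.

**Lemma 3.3 (Rescaling).** *The function $r=p/\sqrt{c_1\cdots c_T}$ satisfies*

$$0\le r\le p,\qquad\langle r^2\rangle=1,\qquad\langle r\rangle\ge1-\eta/2 .$$

*Proof.* The first claim holds because each $c_i\ge1$. For the second, average $r^2=\prod_i(p_i^2/c_i)$ over $y_T$, then over $y_{T-1}$, and so on. At each step only the last remaining factor involves the variable, and it averages to 1 by the definition of $c_i$. For the third, $c_i\le e^{c_i-1}$ gives

$$\langle r\rangle=\mathbb E\,(c_1\cdots c_T)^{-1/2}\ge\mathbb E\,e^{-S/2}\ge1-\mathbb ES/2\ge1-\eta/2.\qquad∎$$

*Proof of Theorem 3.1.* Part (a) is Lemma 2.2 applied to $r$.

For (b) we may assume $\varepsilon<1$, since otherwise a uniform $\mathbf Z$ works. Let $B=(1+M/(K\varepsilon))^T\ge1+\eta/\varepsilon$. If $\eta\le\varepsilon$, then (a) already gives the claim.

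If $\eta>\varepsilon$, then $B\ge2$, and we use $r'=\min(p,\sqrt{B-1}\,r)$, which has $\langle r'^2\rangle\le B-1$. Set $t=\varepsilon S/\eta$. Wherever $t\le1$, the AM–GM inequality and convexity in $t$ give

$$c_1\cdots c_T\le\Big(1+\frac{tM}{K\varepsilon}\Big)^T\le1+t(B-1)\le(1+t)(B-1),$$

so $r'\ge p/\sqrt{1+t}\ge(1-t)p$. Where $t>1$, the bound $r'\ge(1-t)p$ is trivial. Hence $\langle r'\rangle\ge1-\mathbb Et\ge1-\varepsilon$, and Lemma 2.2 applied to $r'$ finishes the proof. ∎

### 3.2 Closeness to the Uniform Distribution

**Theorem 3.4** ([CV08, Theorem 3.8]). *If $K\ge MT/\varepsilon^2$, then $(H,\mathbf Y)$ is $\varepsilon$-close to uniform on $\mathcal H\times[M]^T$.*

The usual proof for a single item ends by applying Cauchy–Schwarz to $p$. For $T$ items we apply it to $r$.

*Proof.* By Lemma 3.3,

$$\Delta(p,1)=\langle(1-p)_+\rangle\le\langle(1-r)_+\rangle\le\sqrt{\langle(1-r)^2\rangle}=\sqrt{2-2\langle r\rangle}\le\sqrt\eta\le\varepsilon.\qquad∎$$

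Using $a_+=(|a|+a)/2$ before Cauchy–Schwarz sharpens the bound to $\sqrt\eta/2+\eta/4$. For $\eta\le2/3$ this is smaller than the $\sqrt{\eta/2}$ given by the chi-squared method.

## 4 Negative Results: Why Is $\log T$ Needed?

Now $\mathcal H$ is an arbitrary family. We assume $M\ge2$, as is implicit in [CV08], since for $M=1$ the output is always uniform. The sources below have independent items whose point probabilities are at most $1/K$. They are therefore block $K$-sources, even in the sense of min-entropy. All implied constants are absolute.

### 4.1 Lower Bound for Closeness to Uniform

**Theorem 4.1** ([CV08, Theorem 4.1]). *Let $0<\varepsilon\le1/8$ and $N\ge MT/\varepsilon^2$. There are an integer $K=\Omega(MT/\varepsilon^2)$ and a block $K$-source for which $(H,\mathbf Y)$ is $\varepsilon$-far from uniform.*

The proof in [CV08] repeats one source $T$ times, so that source must be bad for many hash functions at once. We draw a new source for each item, and need only the following statement about an average.

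**Lemma 4.2.** *Let $0<\gamma\le1/2$ and $N\ge M/\gamma^2$. There are an integer $K=\Omega(M/\gamma^2)$ and a finite collection of sources $X^\sigma$ on $[N]$, with all point probabilities at most $1/K$, such that for uniform $\sigma$ and every $h:[N]\to[M]$,*

$$\mathbb E_\sigma\,\Delta\big(h(X^\sigma),U_{[M]}\big)\ge\gamma .$$

*Proof.* If $\gamma>1/24$, use one source, uniform on $K=\lfloor M/2\rfloor$ points. Its image misses at least half of $[M]$.

Otherwise let $n=\lfloor M/(24\gamma)^2\rfloor\le N$ and $\mu=n/M\ge1$. For $\sigma\in\{\pm1\}^n$, let $X^\sigma$ take the value $x\in[n]$ with probability proportional to $2+\sigma_x$. The total weight lies between $n$ and $3n$, so we may take $K=\max(1,\lfloor n/3\rfloor)$.

Fix $h$ and $y$. Let $d$ be the number of $x\in[n]$ with $h(x)=y$, and let $a_x=\mathbf 1[h(x)=y]-1/M$. Then

$$\Big|\Pr[h(X^\sigma)=y]-\frac1M\Big|\ge\frac{|R|}{3n},\qquad\text{where } R=\sum_{x\in[n]}(2+\sigma_x)a_x=2(d-\mu)+\sum_{x\in[n]}\sigma_xa_x .$$

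Since $d$ of the $a_x$ are at least $1/2$, completing the square gives

$$\mathbb ER^2\ge4(d-\mu)^2+\frac d4\ge\frac\mu4-\frac1{256}\ge\frac{3\mu}{16}.$$

We pass to $\mathbb E|R|$ as in the classical proof of Khintchine's inequality. With $b=2(d-\mu)$ and $v=\sum_x a_x^2$, expansion gives $\mathbb ER^4\le b^4+6b^2v+3v^2\le3(\mathbb ER^2)^2$. Hölder's inequality, $(\mathbb ER^2)^3\le(\mathbb E|R|)^2\,\mathbb ER^4$, then yields $\mathbb E|R|\ge\sqrt{\mathbb ER^2/3}\ge\sqrt\mu/4$. Summing over $y$,

$$\mathbb E_\sigma\,\Delta\big(h(X^\sigma),U_{[M]}\big)\ge\frac M2\cdot\frac{\sqrt\mu}{12n}=\frac1{24\sqrt\mu}\ge\gamma.\qquad∎$$

Next we need the growth of statistical distance under independent repetition. Both parts of the following lemma are known. Up to constants, part (a) is [CV08, Lemma 4.4], which strengthens [Rey04]; see [Kon24, AKVZ26] for generalizations. We prove it with a complex Riesz product, a classical test function in harmonic analysis and discrepancy theory (see, e.g., [Hal81]). Part (b) and its proof are standard.

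**Lemma 4.3.** *Let $P,Q$ be distributions on a finite set with $\Delta(P,Q)\ge\gamma>0$, and let $s=\gamma\sqrt T$.*

*(a) If $s\le1$, then $\Delta(P^T,Q^T)\ge s/4$.*

*(b) In all cases, $\Delta(P^T,Q^T)\ge1-e^{-s^2/2}$.*

*Proof.* (a) Take an event $A$ with $P(A)-Q(A)\ge\gamma$. Scaling down $\mathbf 1_A-Q(A)$ gives a function $f$ with $|f|\le1$, $\mathbb E_Qf=0$ and $\mathbb E_Pf=\gamma$. With $\mathrm i=\sqrt{-1}$, set

$$F(u_1,\dots,u_T)=\operatorname{Im}\prod_{j=1}^T\Big(1+\frac{\mathrm i\,f(u_j)}{\sqrt T}\Big).$$

Then $|F|\le(1+1/T)^{T/2}\le\sqrt e<5/3$. By independence, $F$ has mean 0 under $Q^T$. Under $P^T$ its mean is

$$\operatorname{Im}\,(1+\mathrm is/T)^T\ge s-s^3/6\ge5s/6,$$

because the odd terms of the binomial expansion alternate in sign and decrease in size. The two means differ by at most $2\max|F|\cdot\Delta(P^T,Q^T)$, which proves (a).

(b) By Cauchy–Schwarz, $(\sum\sqrt{PQ})^2\le\sum\min(P,Q)\cdot\sum\max(P,Q)=1-\Delta(P,Q)^2\le e^{-\gamma^2}$. Therefore

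$$1-\Delta(P^T,Q^T)=\sum\min(P^T,Q^T)\le\Big(\sum\sqrt{PQ}\Big)^T\le e^{-s^2/2}.\qquad∎$$

*Proof of Theorem 4.1.* Apply Lemma 4.2 with $\gamma=4\varepsilon/\sqrt T$. Let $P_h$ be the law of $(\sigma,h(X^\sigma))$, and let $Q$ be the law of $\sigma$ paired with an independent uniform element of $[M]$. The lemma says that $\Delta(P_h,Q)\ge\gamma$ for every $h$.

Choose $\sigma^1,\dots,\sigma^T$ independently. For each such choice, take the source with independent items $X_j\sim X^{\sigma^j}$. Then

$$\mathbb E_{\sigma^1,\dots,\sigma^T}\,\Delta\big((H,\mathbf Y),U_D\big)=\mathbb E_{h\leftarrow H}\,\Delta(P_h^T,Q^T).\tag{1}$$

Indeed, both sides are the distance of $(h(X_1),\dots,h(X_T))$ from uniform, averaged over $h$ and $\sigma^1,\dots,\sigma^T$. By Lemma 4.3(a), the right side is at least $\varepsilon$. Some choice of $\sigma^1,\dots,\sigma^T$ attains at least the average. ∎

### 4.2 Lower Bound for Closeness to Small Collision Probability

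**Theorem 4.4.** *Let $N\ge MT$, $0<\delta<1$ and $\alpha>1$, and suppose that $L=\ln(4\alpha/\delta^2)\le T/8$. There are an integer $K=\Omega(MT/L)$ and a block $K$-source for which $(H,\mathbf Y)$ is $(1-\delta)$-far from every $(H',\mathbf Z)$ with $\mathrm{cp}(H',\mathbf Z)\le\alpha/(|\mathcal H|M^T)$.*

This contains Theorem 4.5 of [CV08]. The hypothesis there, $\alpha<\delta^3e^{T/32}/128$, implies ours. The proof there gives $K=\Omega(\delta^2MT/\ln(128\alpha/\delta^3))$, so the factor $\delta^2$ has been removed.

*Proof.* Take $\gamma=\sqrt{2L/T}\le1/2$. Since $L>1$, we have $M/\gamma^2\le N$, so Lemma 4.2 applies. By (1) and Lemma 4.3(b), there is a block $K$-source whose output density $p$ satisfies

$$\langle\min(p,1)\rangle\le e^{-L}=\frac{\delta^2}{4\alpha}.$$

Let $z$ be any density with $\langle z^2\rangle\le\alpha$, and put $\lambda=2\alpha/\delta>1$. Considering $z\le\lambda$ and $z>\lambda$ separately shows that, pointwise,

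$$\min(p,z)\le\lambda\min(p,1)+z^2/\lambda .$$

Averaging gives $1-\Delta(p,z)\le\delta/2+\delta/2=\delta$. ∎

## References

- **[Agr19]** R. Agrawal. Samplers and extractors for unbounded functions. RANDOM 2019. arXiv:1904.08391.
- **[AKVZ26]** A. Avital, A. Kontorovich, R. Vershynin and G. Zou. Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049, 2026.
- **[BBCM95]** C. H. Bennett, G. Brassard, C. Crépeau and U. Maurer. Generalized privacy amplification. *IEEE Trans. Inform. Theory* 41, 1995.
- **[CG88]** B. Chor and O. Goldreich. Unbiased bits from sources of weak randomness and probabilistic communication complexity. *SIAM J. Comput.* 17, 1988.
- **[CMV13]** K.-M. Chung, M. Mitzenmacher and S. Vadhan. Why simple hash functions work: exploiting the entropy in a data stream. *Theory of Computing* 9(30):897–945, 2013.
- **[CV08]** K.-M. Chung and S. Vadhan. Tight bounds for hashing block sources. RANDOM 2008. arXiv:0806.1948.
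- **[DFR20]** F. Dupuis, O. Fawzi and R. Renner. Entropy accumulation. *Comm. Math. Phys.* 379, 2020.
- **[DHT17]** W. Dai, V. T. Hoang and S. Tessaro. Information-theoretic indistinguishability via the chi-squared method. CRYPTO 2017. IACR ePrint 2017/537.
- **[Hal81]** G. Halász. On Roth's method in the theory of irregularities of point distributions. In *Recent Progress in Analytic Number Theory*, vol. 2, 1981.
- **[ILL89]** R. Impagliazzo, L. Levin and M. Luby. Pseudo-random generation from one-way functions. STOC 1989.
- **[Kon24]** A. Kontorovich. On the tensorization of the variational distance. arXiv:2409.10368, 2024.
- **[MV08]** M. Mitzenmacher and S. Vadhan. Why simple hash functions work: exploiting the entropy in a data stream. SODA 2008.
- **[Rey04]** L. Reyzin. A note on the statistical difference of small direct products. Technical report, Boston University, 2004.
- **[RT00]** J. Radhakrishnan and A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. *SIAM J. Discrete Math.* 13, 2000.
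- **[RW04]** R. Renner and S. Wolf. Smooth Rényi entropy and applications. ISIT 2004.
- **[Zuc96]** D. Zuckerman. Simulating BPP using a general weak random source. *Algorithmica* 16, 1996.
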